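\documentclass{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}

\def\BK{\mathbb{K}} \def\BZ{\mathbb{Z}} \def\BR{\mathbb{R}}
\def\CA{\mathcal{A}} \def\CB{\mathcal{B}} \def\CS{\mathcal{S}}
\def\U{\mathbf{U}}
\def\bp{{\boldsymbol{p}}} \def\bm{{\boldsymbol{m}}} \def\bn{{\boldsymbol{n}}}
\def\ph{\varphi} \def\eps{\varepsilon}
\def\ho{\stackrel{\mathsf{H}}{\otimes}}
\def\wo{\mathbin{\widehat{\otimes}}}
\DeclareMathOperator{\hdeg}{hdeg}
\DeclareMathOperator{\vdeg}{vdeg}
\newcommand{\pr}[2]{\langle #1,#2\rangle}

\begin{document}

\title{The new new coproduct from a trace}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Negu\c{t} has shown that every slope determines a topological coproduct on a quantum
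loop algebra, for which the algebra is the Drinfeld double of two half subalgebras.
We give a short proof. The coproduct is defined as a conjugate of Drinfeld's
coproduct, and the pairings for all slopes are read off from one trace. The cyclicity
of this trace forces the Drinfeld double relation, with no case analysis.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The theorem}

The quantum loop algebra $\U$ attached in \cite{Arb} to a collection of rational
functions $(\zeta_{ij})_{i,j\in I}$ is a Drinfeld double for Drinfeld's ``new''
coproduct $\Delta$. Each $\bp\in\BR^I$ cuts $\U$ in a different direction, into
subalgebras $\CA^{\geq\bp}$ and $\CA^{\leq\bp}$. For a quantum affine algebra and
$\bp=0$ these are the Borel subalgebras. The main result of \cite{New} is the following.

\begin{theorem}[stated in full as Theorem \ref{thm:main}]
For every $\bp\in\BR^I$, there is a topological coproduct $\Delta_\bp$ for which $\U$
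is the Drinfeld double of $\CA^{\geq\bp}$ and $\CA^{\leq\bp}$.
\end{theorem}

\subsection{Earlier work}

In \cite{New}, the map $\Delta_\bp$ is given by a formula on each half and is shown to
be dual to the product of the other half. The double relation is then checked on four
kinds of pairs of elements, a reduction which relies on $\Delta_\bp$ being
multiplicative. A further case analysis shows that $\Delta_\bp$ is conjugate to
$\Delta$. The construction is applied in \cite{Zhu}, and a version for shifted quantum
affine $\mathfrak{sl}_2$ appears in \cite{Zen}.

Passing between two coproducts by conjugating with a factor of the universal $R$-matrix
is an older idea \cite{KT,EF}. The closest general statement is due to Enriquez,
Khoroshkin and Pakuliak \cite[Section 2]{EKP}, who treat a Hopf algebra that is a
product of two coideal subalgebras. They compare the conjugations by both factors of
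the $R$-matrix. In infinite dimension they need a $\BZ$-grading with the properties of
the principal grading of a quantum affine algebra, which a general $\U$ does not have.

\subsection{Techniques}

We take $\Delta_\bp=R^{-1}\Delta R$ as the definition, so that multiplicativity is
automatic. Only one factor $R$ of the $R$-matrix occurs, and it contains no Cartan
elements. One computation then recovers the formula of \cite{New} and shows that the
halves are preserved.

The main point is that the pairing which defines $\U$, viewed as a linear form
$\tau:\U\to\BK$, is a trace. For finite-dimensional doubles this ``evaluation form'' is
known, see \cite{Ker} and \cite[Proposition 1]{KSZ}. What we add is its use here. The
pairing at any slope is $(h,k)=\tau(hk)$, and \emph{once this is a bialgebra pairing,
cyclicity implies the double relation} (Proposition \ref{prop:double}). Thus $\tau$
plays the part of the invariant form of a Manin triple \cite{Dr}.

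The proof occupies Section \ref{sec:proof}. We quote only the construction of $\U$ and
of its pairing. The slope factorization, which is an input to \cite{New}, is reproved
in Section \ref{sec:wedge} because the references treat special $\zeta_{ij}$. We also
remove the non-degeneracy assumption that \cite{New} places on the Cartan subalgebra.

\section{Quantum loop algebras and slopes}
\label{sec:setup}

This section fixes notation and collects the known facts that are needed to state and
prove the theorem.

\subsection{The double}
\label{sub:double}

Let $I$ be a finite set and $\BK$ a field of characteristic $0$. Fix nonzero
$\zeta_{ij}(t)\in(1-t)^{-\delta_{ij}}\BK[t^{\pm1}]$ such that every
$g_{ij}(t)=\zeta_{ij}(t)/\zeta_{ji}(t^{-1})$ is finite at $\infty$. We recall the
following from \cite{Arb}, in the conventions of \cite[Section 2]{New}.

The shuffle algebra $\CS^+$ consists of Laurent polynomials in variables $z_{ia}$,
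symmetric within each color $i\in I$. It is generated by the monomials $z_{i1}^d$ under
the shuffle product with kernel $\prod\zeta_{ij}(z_{ia}/z_{jb})$, and $\CS^-$ is the
opposite algebra. An element of $\CS^\pm$ with $n_i$ variables of color $i$ and total
degree $d$ has $\deg=(\hdeg,\vdeg)=(\pm\bn,d)$. We put $|\bn|=\sum_i n_i$. The Cartan
algebras and their generating series are
$$
C^\pm=\BK[\kappa_i^\pm,p_{i,\pm d}]_{i\in I,\,d\geq1},\qquad
\ph_i^\pm(w)=\kappa_i^\pm\exp\Big(\sum_{d\geq1}\frac{p_{i,\pm d}}{d\,w^{\pm d}}\Big),
$$
with $\deg\kappa_i^\pm=0$ and $\deg p_{i,\pm d}=(0,\pm d)$. (Inverting the
$\kappa_i^\pm$ would change nothing below.) Set
$$
A=\CS^+\otimes C^+=C^+\otimes\CS^+,\qquad B=\CS^-\otimes C^-=C^-\otimes\CS^-,
$$
where moving $\ph_i^+(w)$ to the right of $E\in\CS^+$, or $\ph_i^-(w)$ to the left of
$F\in\CS^-$, multiplies the shuffle element by $\prod_{j,a}g_{ij}(w/z_{ja})$. These are
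topological bialgebras with counit $\eps$. The series $\ph^\pm_i(w)$ are group-like, and
\begin{equation}
\label{eq:drinfeld}
\Delta(E)=\sum_{\bm}\frac{\ph^+(z'')\,E(z'\otimes z'')}{\zeta(z''/z')},\qquad
\Delta(F)=\sum_{\bm}\frac{F(z'\otimes z'')\,\ph^-(z')}{\zeta(z'/z'')}.
\end{equation}
Here $z'$ denotes the first $m_i$ variables of each color $i$, $z''$ denotes the rest,
and $\ph^\pm$, $\zeta$ stand for products over the indicated variables. One expands in
$|z'|\ll|z''|$, placing $z'$ and the modes of $\ph^+$ in the left factor, and $z''$ and
the modes of $\ph^-$ in the right factor. We write $\Delta(a)=a_1\otimes a_2$.

There is a bialgebra pairing $A\otimes B\to\BK$ of degree zero, so that
\begin{equation}
\label{eq:pairing}
\pr a{bb'}=\pr{a_1}b\pr{a_2}{b'},\qquad \pr{aa'}b=\pr a{b_2}\pr{a'}{b_1}.
\end{equation}
It is the tensor product of a non-degenerate pairing on $\CS^+\times\CS^-$ with the
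pairing on $C^+\times C^-$ given by $\pr{\ph_i^+(z)}{\ph_j^-(w)}=g_{ij}(z/w)$. The
quantum loop algebra is the Drinfeld double $\U=A\otimes B=B\otimes A$. It contains $A$
and $B$ as sub-bialgebras, and
\begin{equation}
\label{eq:double}
a_1b_1\pr{a_2}{b_2}=\pr{a_1}{b_1}\,b_2a_2 .
\end{equation}
Equivalently, $ba=\pr{a_1}{b_1}^-a_2b_2\pr{a_3}{b_3}$, where $\pr\cdot\cdot^-$ is the
convolution inverse of the pairing. These sums are finite, because the vertical degrees
of left factors are bounded below and those of right factors are bounded above.

\subsection{Completions and the mirror symmetry}

Consider formal sums $\sum X\otimes Y$ of fixed total degree, with finitely many terms
for each value of $\deg X$. We use two algebras spanned by such sums, both with the
term-by-term product.
\begin{itemize}
\item In $\U\wo\U$, we require that $\hdeg X$ be bounded above in $\BZ^I$, and that
$\vdeg X$ be bounded below for each value of $\hdeg X$. This algebra contains
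$\Delta(\U)$.
\item In $\U\ho\U$, the completion of \cite{New}, we require that for each $N$ only
finitely many terms have $|\hdeg X|\geq-N$.
\end{itemize}
Interchange $A$ with $B$, swap the two tensor factors, and negate all degrees. This
preserves \eqref{eq:pairing}, \eqref{eq:double}, the shape of \eqref{eq:drinfeld} and
both completions. Hence each argument below has a \emph{mirror image}, which we do not
write out.

\subsection{Slopes}

Fix $\bp\in\BR^I$. For homogeneous $X\in\U$, put
$$
\mu(X)=\vdeg X-\bp\cdot\hdeg X,\qquad \omega(X)=\big(\mu(X),|\hdeg X|\big)\in\BR\times\BZ,
$$
and order $\BR\times\BZ$ lexicographically. A condition on Sweedler factors is meant to
hold in every nonzero homogeneous component of the coproduct.

\begin{definition}
Let $P^\pm=\CS^\pm_{<\bp}$ and $Q^\pm=\CS^\pm_{\geq\bp}\,C^\pm$, where
\begin{align*}
\CS^+_{\geq\bp}&=\{E\in\CS^+:\omega(E_1)\geq0\},&
\CS^+_{<\bp}&=\{E\in\CS^+:\omega(E_2)\leq0\},\\
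\CS^-_{\geq\bp}&=\{F\in\CS^-:\omega(F_2)\leq0\},&
\CS^-_{<\bp}&=\{F\in\CS^-:\omega(F_1)\geq0\}.
\end{align*}
\end{definition}

These are the slope conditions of \cite[Subsection 3.1]{New}. Indeed, let $\#_{ij}$ be
the degree of $\zeta_{ij}$ at $\infty$. By \eqref{eq:drinfeld}, the least vertical
degree of $E_1$ in horizontal degree $\bm$ is the order of $E(\xi z',z'')$ at $\xi=0$
plus $\sum_{i,j}(n_i-m_i)m_j\#_{ij}$, and the other three cases are similar. In the
notation of \cite{New}, we have $P^\pm=\CS^\pm_{(-\infty,\bp)}$ and
$Q^\pm=\CS^\pm_{[\bp,\infty]}$. From now on, with or without primes,
$$
a\in A,\quad b\in B,\qquad x\in Q^+,\quad y\in P^-,\qquad v\in Q^-,\quad u\in P^+ .
$$

\begin{proposition}[\cite{Rmat,Char}, see Section \ref{sec:wedge}]
\label{prop:wedge}
$P^\pm$ and $Q^\pm$ are graded subalgebras with the following properties.
\begin{enumerate}
\item[(a)] $x_1\in Q^+$, $y_1\in P^-$, $v_2\in Q^-$ and $u_2\in P^+$.
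\item[(b)] $\omega\geq0$ on $Q^+$ and $P^-$, while $\omega\leq0$ on $Q^-$ and $P^+$.
The part with $\omega=0$ is $\BK$ for $P^\pm$ and $\BK[\kappa_i^\pm]_{i\in I}$ for
$Q^\pm$. The graded pieces of $P^\pm$ are finite-dimensional.
\item[(c)] Multiplication gives $P^+\otimes Q^+\cong A\cong Q^+\otimes P^+$ and
$P^-\otimes Q^-\cong B\cong Q^-\otimes P^-$.
\end{enumerate}
\end{proposition}

By (b), we have $\pr xy=\eps(x)\eps(y)$ and $\pr uv=\eps(u)\eps(v)$. Together with (a),
this simplifies \eqref{eq:double} to
\begin{equation}
\label{eq:reorder}
yx=x_1y_1\pr{x_2}{y_2},\qquad uv=\pr{u_1}{v_1}\,v_2u_2 ,
\end{equation}
and it gives
\begin{equation}
\label{eq:factor}
\pr{ux}{yv}=\pr{u_1}{y_2}\pr{x_1}{y_1}\pr{u_2}{v_2}\pr{x_2}{v_1}=\pr uy\pr xv .
\end{equation}
In particular the pairing is non-degenerate on $P^+\times P^-$. Define projections of
$A$ by $[ux]_P=u\,\eps(x)$ and $[ux]_Q=\eps(u)\,x$. Then $\pr ay=\pr{[a]_P}y$ and
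$\pr av=\pr{[a]_Q}v$ by \eqref{eq:factor}. Moreover
\begin{equation}
\label{eq:split}
[a_1]_P\,[a_2]_Q=a ,
\end{equation}
because for $a=ux$ the left side is $[u_1]_P\,\eps(x_1)\eps(u_2)\,[x_2]_Q=ux$. The sum
is finite, since $[a_1]_P=0$ when $\mu(a_1)>0$.

\subsection{The half subalgebras}

By \eqref{eq:reorder}, the subspaces
$$
H=\CA^{\geq\bp}=Q^+\otimes P^-,\qquad K=\CA^{\leq\bp}=Q^-\otimes P^+
$$
are subalgebras of $\U$. They are mirror images of each other, with $\omega\geq0$ on
$H$ and $\omega\leq0$ on $K$.

\begin{lemma}[cf.\ \cite{Cat}]
\label{lem:span}
$\U=HK$.
\end{lemma}

\begin{proof}
We show that $aB\subset HK=Q^+BP^+$ by induction on $|\hdeg a|$. As $A=Q^+P^+$, we may
take $a=u\in P^+$. The right side of \eqref{eq:double} then lies in $BP^+$. The left
side is $ub$ plus terms in $u_1B$ with $|\hdeg u_1|<|\hdeg u|$.
\end{proof}

The \emph{slope subalgebras} $\CB_\bp^\geq$ and $\CB_\bp^\leq$ are the parts of $Q^+$
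and $Q^-$ with $\mu=0$. Their coproduct is the leading term of $\Delta$, that is, the
part of $\Delta$ with $\mu=0$ in both factors.

\section{The trace and the coproduct}
\label{sec:proof}

We now state and prove \cite[Theorem 3.5]{New}, which includes \cite[Theorem 1.1]{New}.

\begin{theorem}
\label{thm:main}
For every $\bp\in\BR^I$, there is a coassociative and counital algebra homomorphism
$\Delta_\bp:\U\to\U\ho\U$ with the following properties.
\begin{enumerate}
\item[(a)] $\Delta_\bp(H)\subset H\ho H$ and $\Delta_\bp(K)\subset K\ho K$, and
$\Delta_\bp$ extends the coproducts of $\CB_\bp^\geq$ and $\CB_\bp^\leq$.
\item[(b)] The formula $(xy,vu)=\pr xv\pr uy$ defines a bialgebra pairing
$H\otimes K\to\BK$ for $\Delta_\bp$.
\item[(c)] Multiplication is an algebra isomorphism from the corresponding Drinfeld
double $H\otimes K$ onto $\U$.
\end{enumerate}
\end{theorem}

Until Subsection \ref{sub:degenerate} we assume, as \cite{New} does, that the pairing
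on $C^+\times C^-$ is non-degenerate. By \eqref{eq:factor}, the same then holds on
$Q^+\times Q^-$, and so $(\cdot,\cdot)$ is non-degenerate. The letters $h$ and $k$
denote elements of $H$ and $K$. \emph{Sweedler indices on these two letters refer to
$\Delta_\bp$, and on all other letters to $\Delta$.}

\subsection{The trace}

Define a linear form $\tau:\U\to\BK$ of degree zero by $\tau(ab)=\pr ab$.

\begin{lemma}
\label{lem:trace}
We have $\tau(XY)=\tau(YX)$ for all $X,Y\in\U$, and $(h,k)=\tau(hk)$.
\end{lemma}

\begin{proof}
Reordering $ba'$ and applying \eqref{eq:pairing}, we find
\begin{align*}
\tau(ab\cdot a')&=\pr{a'_1}{b_1}^-\pr{aa'_2}{b_2}\pr{a'_3}{b_3}
=\pr{a'_1}{b_1}^-\pr{a'_2}{b_2}\pr a{b_3}\pr{a'_3}{b_4}\\
&=\pr a{b_1}\pr{a'}{b_2}=\tau(a'\cdot ab).
\end{align*}
So elements of $A$ can be moved cyclically. In particular $\tau(ba)=\pr ab$, which says
that $\tau$ is its own mirror image. Hence elements of $B$ can be moved as well.
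Finally, $\tau(xyvu)=\tau(ux\cdot yv)=\pr uy\pr xv$ by \eqref{eq:factor}.
\end{proof}

\subsection{The coproduct}

Let $\{y^s\}\subset P^-$ and $\{u^s\}\subset P^+$ be homogeneous dual bases, so that
$\sum_s\pr a{y^s}u^s=[a]_P$. The tensor $R=\sum_s y^s\otimes u^s$ lies in $\U\wo\U$ by
Proposition \ref{prop:wedge}(b). It is invertible there, because the left factors of
$R-1$ have $|\hdeg|<0$. Define
$$
\Delta_\bp(X)=R^{-1}\Delta(X)R .
$$
This is an algebra homomorphism $\U\to\U\wo\U$, it is counital, and the definition is
mirror symmetric. The next formula is the one used as a definition in \cite{New}.

\begin{proposition}
\label{prop:formula}
We have
\begin{equation}
\label{eq:formula}
\Delta_\bp(xy)=\sum_s x_1y^s\otimes[x_2u^s_1]_Q\,y_1\,\pr{u^s_2}{y_2}.
\end{equation}
\end{proposition}

\begin{proof}
Let $Z$ be the right side. It lies in $\U\wo\U$, since $\hdeg x_1$ takes finitely many
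values and $\mu(x_1),\mu(y^s)\geq0$. We must show that $\Delta(xy)R=RZ$. Both sides have
their left factors in $H=Q^+\otimes P^-$. Such a tensor $W$ is determined by its
contractions $W[u]$ with all $u\in P^+$, where
$(x'y'\otimes X)[u]=\pr u{y'}\,x'\otimes X$.

On one side, \eqref{eq:pairing} and \eqref{eq:double} give
$$
(\Delta(xy)R)[u]=\sum_s\pr u{y_1y^s}\,x_1\otimes x_2y_2u^s
=x_1\otimes x_2\pr{u_1}{y_1}y_2u_2=x_1\otimes x_2u_1y_1\pr{u_2}{y_2}.
$$
On the other side, we reorder $y^sx'$ by \eqref{eq:reorder} and obtain
$$
\big(R\,(x'y'\otimes X)\big)[u]=\sum_s\pr u{y^s_1y'}\pr{x'_2}{y^s_2}\,x'_1\otimes u^sX
=\pr{u_2}{y'}\,x'_1\otimes[x'_2u_1]_P\,X .
$$
Since $Z[u]=x_1\otimes[x_2u_1]_Q\,y_1\pr{u_2}{y_2}$, it follows that
$$
(RZ)[u]=x_1\otimes[x_2u_1]_P\,[x_3u_2]_Q\,y_1\pr{u_3}{y_2}.
$$
The two sides agree by \eqref{eq:split}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(a),(b)]
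Both factors in \eqref{eq:formula} lie in $H$. So the left factor has
$0\leq\mu\leq\mu(xy)$, as well as $\hdeg\leq\hdeg x$. This leaves finitely many terms
with $|\hdeg|\geq-N$, whence $\Delta_\bp(H)\subset H\ho H$. The mirror image gives the
statement for $K$, and then $\Delta_\bp(\U)\subset\U\ho\U$ by Lemma \ref{lem:span}.

If $x\in\CB_\bp^\geq$, the same bound shows that all factors of $\Delta_\bp(x)$ have
$\mu=0$. The left factors of $\Delta(x)$ have $\mu\geq0$, and those of $R^{\pm1}-1$ have
$\mu>0$. Thus $\Delta_\bp(x)$ is the $\mu=0$ part of $\Delta(x)$. With its mirror image,
this proves (a).

For (b) we compute as in \cite{New}, using \eqref{eq:formula}, \eqref{eq:pairing} and
\eqref{eq:reorder} in turn:
\begin{align*}
\big(\Delta_\bp(xy),\,vu\otimes v'u'\big)
&=\pr{x_1}v\pr{x_2u_1}{v'}\pr{u'}{y_1}\pr{u_2}{y_2}\\
&=\pr{u_1}{v'_1}\pr x{vv'_2}\pr{u_2u'}y=(xy,\,vu\,v'u').
\end{align*}
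This identity and its mirror image read
\begin{equation}
\label{eq:dual}
(h,kk')=(h_1,k)(h_2,k'),\qquad (hh',k)=(h,k_2)(h',k_1).
\end{equation}
Also $(h,1)=\eps(h)$ and $(1,k)=\eps(k)$, so (b) holds. As the pairing is
non-degenerate, \eqref{eq:dual} and associativity imply that $\Delta_\bp$ is
coassociative on $H$ and on $K$, hence on $\U=HK$.
\end{proof}

\subsection{The double relation}

The explicit formula \eqref{eq:formula} is not needed again.

\begin{proposition}
\label{prop:double}
Multiplication $H\otimes K\to\U$ is bijective, and
\begin{equation}
\label{eq:newdouble}
h_1k_1\,(h_2,k_2)=(h_1,k_1)\,k_2h_2 .
\end{equation}
\end{proposition}

\begin{proof}
Both sums are finite by the definition of $\ho$. For $X\in\U$, let $\Phi(X)$ be the
following bilinear function of $k'\in K$ and $h'\in H$:
$$
\Phi(X)=(\tau\otimes\tau)\big(\Delta_\bp(X)\cdot(k'\otimes h')\big).
$$
For $X=hk$ or $X=kh$, rotate each argument of $\tau$ until the elements of $H$ come
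first, and then apply \eqref{eq:dual}:
\begin{align}
\Phi(hk)&=(h_1,k_1k')(h'h_2,k_2)=(h_1,k_1)(h_2,k')(h_3,k_2)(h',k_3),\label{eq:phi}\\
\Phi(kh)&=(h_1,k'k_1)(h_2h',k_2)=(h_1,k')(h_2,k_1)(h',k_2)(h_3,k_3).\notag
\end{align}
Therefore $\Phi$ sends both sides of \eqref{eq:newdouble} to the same finite sum
$$
(h_1,k_1)(h_2,k')(h_3,k_2)(h',k_3)(h_4,k_4).
$$
Since $\U=HK$, the proposition follows from the next claim.
\end{proof}

\begin{claim}
\label{claim:injective}
The linear map $h\otimes k\mapsto\Phi(hk)$ is injective on $H\otimes K$.
\end{claim}

\begin{proof}
Write $H^\alpha$ and $K^\alpha$ for the parts with $\omega=\alpha$. Given a nonzero
$W\in H\otimes K$, choose a nonzero component $W^{\alpha,\beta}\in H^\alpha\otimes
K^\beta$ with $\alpha-\beta$ maximal. Take $k'\in K^{-\alpha}$ and $h'\in H^{-\beta}$.
A nonzero term of \eqref{eq:phi} has $\omega(h)\geq\omega(h_2)=\alpha$ and
$\omega(k)\leq\omega(k_3)=\beta$. So only $W^{\alpha,\beta}$ contributes, and only
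through terms with $h_1,h_3\in H^0$ and $k_1,k_2\in K^0$.

These terms make $H^\alpha$ a bicomodule over $H^0=\BK[\kappa_i^+]$ and $K^\beta$ a
comodule over $K^0=\BK[\kappa_i^-]$. Both coalgebras are spanned by group-like
monomials. Hence $H^\alpha$ and $K^\beta$ have bases on which the terms in question are
$\kappa\otimes h\otimes\kappa'$ and $\kappa''\otimes\kappa''\otimes k$, for monomials
$\kappa,\kappa',\kappa''$. On such basis vectors, \eqref{eq:phi} equals $(h,k')(h',k)$
times the nonzero scalar $(\kappa,\kappa'')(\kappa',\kappa'')$. By non-degeneracy, the
image of $W$ is nonzero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(c)]
We have $\U=H\otimes K$, and the defining relation \eqref{eq:newdouble} of the double
holds in $\U$. It remains to see that this relation determines every product $kh$. This
amounts to the surjectivity of $\lambda(h\otimes k)=(h_1,k_1)\,h_2\otimes k_2$.

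The map \eqref{eq:phi} factors through $\lambda$, so $\lambda$ is injective. By
coassociativity, all $\lambda^n(h\otimes k)$ with $n\geq1$ lie in the span of the
finitely many $h_2\otimes k_2$ for which $\deg h_1+\deg k_1=0$. An injective, locally
finite operator is bijective.
\end{proof}

\subsection{Degenerate Cartan pairings}
\label{sub:degenerate}

Non-degeneracy on $C^+\times C^-$ was used only for coassociativity and for Claim
\ref{claim:injective}. Both statements pass from a larger algebra to $\U$, so it
suffices to enlarge $C^\pm$.

Add a new color $i'$ for each $i\in I$. Put $\zeta_{ii'}(t)=3-2t$ and
$\zeta_{i'i}(t)=1-t^{-1}$, and let all other new zeta functions be $1$. Adjoin to $\U$
only the Cartan generators of the new colors. Everything in Section \ref{sec:setup}
remains true, and $P^\pm$ and $R$ do not change. The new nontrivial Cartan pairings
come from
$$
g_{ii'}(t)=2\exp\sum_{d\geq1}\frac{1-(3/2)^d}{d\,t^d},\qquad
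g_{i'i}(t)=\frac13\exp\sum_{d\geq1}\frac{(2/3)^d-1}{d\,t^d}.
$$
For each $d$, the Gram matrix of the $p_{\bullet,\pm d}$ therefore has the form
$\left(\begin{smallmatrix}*&D\\D'&0\end{smallmatrix}\right)$ with $D,D'$ invertible. The
bicharacter $\pr{\kappa^+_\bullet}{\kappa^-_\bullet}$ has the same shape,
multiplicatively, and is non-degenerate since $2$ and $1/3$ are not roots of unity. So
the enlarged Cartan pairing is non-degenerate, and Theorem \ref{thm:main} holds for all
$(I,\BK,\zeta_{ij})$.

\section{The slope factorization}
\label{sec:wedge}

For completeness, we prove Proposition \ref{prop:wedge} by the usual Harder--Narasimhan
argument (compare \cite{Rmat}). We treat $A$, the case of $B$ being the mirror image.

Let $\widetilde Q=\{a\in A:\omega(a_1)\geq0\}$. Since $\Delta$ is multiplicative and
coassociative, $P^+$ and $\widetilde Q$ are subalgebras with the coideal properties in
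(a). Note that $\widetilde Q\supset Q^+$. The signs in (b) follow from the counit axiom,
and the part of $A$ with $\omega=0$ is $\BK[\kappa_i^+]$. In a given horizontal degree,
elements of $P^+$ have degree bounded above in each variable, so the graded pieces of
$P^+$ are finite-dimensional. It remains to prove (c) and $\widetilde Q=Q^+$.

For homogeneous $a\neq0$, let $\ell(a)\leq0$ be the least value of $\omega(a_1)$, and
let $L(a)$ be the sum of the terms of $\Delta(a)$ that attain it. Take homogeneous
$u\in P^+$ and $x=E\ph$, where $E\in\CS^+_{\geq\bp}$ and $\ph$ is a monomial in the
generators of $C^+$. Then $L(u)=u\otimes1$ and $L(x)=\kappa\otimes x$ for a monomial
$\kappa$ in the $\kappa_i^+$. Hence
\begin{equation}
\label{eq:lead}
L(xu)=\kappa u\otimes x,\qquad L(ux)=u\kappa\otimes x,
\end{equation}
and these two tensors differ by a nonzero scalar. Apply this to the summands with least
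$\omega(u)$ in a sum $\sum xu$ or $\sum ux$, where $x$ runs over a basis. We see that
both multiplication maps in (c) are injective, and that $P^+Q^+\cap\widetilde Q=Q^+$.

Now let $E\in\CS^+$ be homogeneous and nonzero. By \eqref{eq:drinfeld},
$$
L(E)=\sum\kappa_{E''}E'\otimes E'',\qquad E',E''\in\CS^+,
$$
where $\kappa_{E''}=\prod_i(\kappa_i^+)^{(\hdeg E'')_i}$. In the iterated coproduct
$E_1\otimes E_2\otimes E_3$, coassociativity gives
$$
\omega(E_1)\geq\ell(E),\qquad\omega(E_1)+\omega(E_2)\geq\ell(E).
$$
The terms with equality in the first inequality have $\omega(E_2)\geq0$, so we may take
$E''\in\CS^+_{\geq\bp}$. The terms with equality in the second have $\omega(E_2)\leq0$,
so we may also take $E'\in P^+$.

By \eqref{eq:lead}, subtracting $\sum E''E'$ from $E$ either gives $0$ or increases
$\ell(E)$. The same holds for a suitable linear combination of the products $E'E''$. In
a fixed degree, $\ell$ takes only finitely many values between its initial value and
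$0$, so the process stops. Thus
$\CS^+=P^+\CS^+_{\geq\bp}=\CS^+_{\geq\bp}P^+$.

It follows that $A=\CS^+C^+=P^+Q^+$, and therefore $\widetilde Q=Q^+$. In particular
$Q^+$ is an algebra, so $A=C^+\CS^+=Q^+P^+$ as well. \qed

\end{document}
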